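\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks=false]{hyperref}
\numberwithin{equation}{section}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{mcor}[main]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ee}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}

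\begin{document}

\title[Taut sequential commutation]{Taut sequential commutation and the theories of handle factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The handle factor $\cS_n(P)$ of Kunnawalkam Elayavalli and Patchell is built from a separable II$_1$ factor $P$ by repeatedly joining pairs of orthogonal Haar unitaries through $n$ new sequentially commuting ones. We prove that for $n,m\geq3$ the factors $\cS_n(P)$ and $\cS_m(Q)$ can be elementarily equivalent only if $n=m$. The invariant is a version of the commutation diameter in which paths are required to have spectral gap, and its value is exactly $n+1$. We also prove that in a factor elementarily equivalent to $\cS_n(P)$, $n\geq3$, every continuous path of automorphisms starting at the identity is inner. Hence no graph product of diffuse tracial von Neumann algebras over a non-complete graph is elementarily equivalent to one of these factors. Both results come from a local rigidity theorem for commutation paths with spectral gap.
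\end{abstract}
\maketitle

\section{Introduction}

Two II$_1$ factors are \emph{elementarily equivalent}, written $M\equiv N$, when they have isomorphic ultrapowers \cite{FHS}. Without property Gamma there are no central sequences to compare, and one has to look for other patterns of commutation. Chifan, Ioana and Kunnawalkam Elayavalli \cite{CIKE} separated a non-Gamma factor from $L(\F_2)$ by gluing short paths of commuting Haar unitaries into it. Houdayer and Ioana \cite{HI} then separated a variant of this factor from all free products of diffuse algebras.

Kunnawalkam Elayavalli and Patchell \cite{KEP} turned this idea into a numerical invariant. Join two Haar unitaries of $M^\cU$ by an edge if they commute. The \emph{commutation diameter} $\fR(M)$ is the supremum of the finite distances between Haar unitaries of $M$. The first main theorem of \cite{KEP} says that if all these distances are finite, then $\fR(M)$ is finite and invariant under elementary equivalence. The second concerns graph products $M$ of diffuse algebras over connected graphs of diameter at least $4$. It says that $\fR(M)\geq4$ and that $M$ is not elementarily equivalent to the factor of \cite{CIKE}.

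In \cite{KEP} that factor is the case $n=2$ of a family $\cS_n(P)$, obtained from a separable II$_1$ factor $P$ by gluing in handles made of $n$ sequentially commuting Haar unitaries (see Section \ref{sec:handle}). It is shown there that all distances in $\cS_n(P)$ are at most $2(n+1)$. It is conjectured that $\fR(\cS_n(L(\F_2)))\geq n+1$, and hence that these factors have infinitely many theories. The difficulty is that no lower bound above $4$ is available. A simpler construction with three unitaries per handle was later given in \cite{GKEP}, and shown to be non-Gamma for every input in \cite{GJKEP}. Peterson \cite{Pe} found a continuum of theories of non-Gamma factors using property (T). He also remarked that it was unclear whether handle constructions lead to more than two elementary equivalence classes.

We obtain sharp lower bounds by restricting the paths. A \emph{taut chain} is a sequence $A_0,\dots,A_k$ of diffuse abelian algebras in which neighbors commute, and in which non-neighbors have no further common commutant, in the strong sense of a spectral gap. The \emph{taut diameter} $\fT$ is the least length for which all transverse pairs of Haar unitaries are joined by taut chains in general position. Precise definitions are in Section \ref{sec:defs}. This invariant takes exactly the value that appears in the conjecture.

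\begin{main}\label{thmA}
Let $P$ be a separable II$_1$ factor and $n\geq3$. For every countably cofinal ultrafilter $\cU$,
\[
\fT(\cS_n(P)^\cU)=n+1 .
\]
Consequently, if $n,m\geq3$ and $\cS_n(P)\equiv\cS_m(Q)$, then $n=m$.
\end{main}

In particular the non-Gamma factors $\cS_n(L(\F_2))$, $n\geq3$, are pairwise elementarily inequivalent. This gives the infinite family predicted in \cite{KEP}, for every input factor and every choice made in the construction. Our second result is a restriction on all models of these theories.

\begin{main}\label{thmB}
Let $M\equiv\cS_n(P)$ with $n\geq3$. Let $(\theta_t)_{0\leq t\leq1}$ be a pointwise $\|\cdot\|_2$-continuous path of automorphisms of $M$ with $\theta_0=\id$. Then
\[
\lim_{t\to0}\ \sup_{\|x\|\leq1}\|\theta_t(x)-x\|_2=0,
\]
and every $\theta_t$ is inner.
\end{main}

\begin{mcor}\label{corC}
Let $M$ be a graph product of diffuse tracial von Neumann algebras over a graph that is not complete. Then $M\not\equiv\cS_n(P)$ for all $n\geq3$ and all separable II$_1$ factors $P$.
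\end{mcor}

The graph products in the second main theorem of \cite{KEP} are therefore inequivalent to the handle factors of every length. For $n\geq3$ no assumption on connectedness or diameter is needed. Some assumption is necessary, since the graph with one vertex gives every algebra. Theorem \ref{thmB} also applies to $L(G)$ for each ICC group $G$ with a nonzero homomorphism to $\mathbb R$.

The main tool is that taut chains are locally rigid (Theorem \ref{thm:rigid}): a nearby commutation path with the same endpoints lies inside the chain. So a continuous deformation that fixes the endpoints cannot move the chain, however long it runs. This is in the spirit of Connes' argument for property (T) factors \cite{Co} and of Peterson's version of it in ultraproducts \cite{Pe}. Here the rigidity comes from spectral gap alone. Our estimates in amalgamated free products follow Popa's asymptotic orthogonality argument \cite{Po83}. The use of weakly coarse bimodules and normal forms for handles follows \cite{GJKEP}.

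Two things are not proved here. The inequality $\fR(\cS_n(L(\F_2)))\geq n+1$ itself remains open, because a commutation path need not be taut and our method gives no control over such paths. The case $n=2$ is also not covered, since our proof that handles are taut needs $n\geq3$.

\subsection*{Structure of the paper}
Section 2 contains background and the structure of a single handle. Section 3 defines taut chains and proves their local rigidity. In Section 4 we find taut chains in ultrapowers of $\cS_n(P)$. Section 5 proves Theorem \ref{thmB} and Corollary \ref{corC}, and Section 6 proves Theorem \ref{thmA}.

\section{Preliminaries}

\subsection{Background and notation}
All von Neumann algebras are tracial, and inclusions and automorphisms preserve the trace. We write $E_A$ for the conditional expectation onto $A$, and $\tau$ for $E_\C$. Norms of such maps are operator norms on $L^2$. Two subalgebras are \emph{orthogonal}, written $A\perp B$, if $\tau(ab)=\tau(a)\tau(b)$ for all $a\in A$ and $b\in B$.

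All ultrafilters are countably cofinal. Thus there are $\ee_\iota>0$ tending to $0$ along the ultrafilter, and diagonal arguments are available. We write $\prod M_\iota$ for the tracial ultraproduct, and $\omega$ is a free ultrafilter on $\mathbb N$. If $M\equiv N$, then $M^\cV\cong N^\cU$ for countably cofinal $\cU$ and $\cV$, as one sees by taking a further ultrapower along $\omega$.

An inclusion $M\subset N$ is \emph{weakly coarse} if $L^2(N)\ominus L^2(M)$ is weakly contained in the coarse $M$-bimodule. We use the following standard facts (see \cite[Section 2]{GJKEP}). Weak containment is preserved by restriction and by Connes fusion. A bimodule of the form $\mathcal H\otimes_B\mathcal K$ is weakly coarse if $B$ is amenable, so $M\subset M*_BN$ is weakly coarse for amenable $B$. Weakly coarse inclusions are closed under composition and increasing unions. Finally, if $M\subset N$ is weakly coarse, so is $N\subset N*_MN$. Indeed, the complement of $L^2(N)$ has the form $L^2(N)\otimes_M(L^2(N)\ominus L^2(M))\otimes_M\mathcal K$.

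\subsection{Partitions}
A \emph{$K$-partition} is a tuple $p=(p_1,\dots,p_K)$ of projections of trace $1/K$ with sum $1$. In expressions such as $p\subset A$ or $p\perp A$ we identify $p$ with its span. With $a=\sum_re^{2\pi ir/K}p_r$, the expectation onto the commutant of $p$ is
\[
\E_p(x)=\sum_rp_rxp_r=\frac1K\sum_{m=0}^{K-1}a^mxa^{-m}.
\]
For a second partition $q$ and a subalgebra $A$, put
\[
\rho(p,q)^2=\sum_r\|p_r-q_r\|_2^2,\qquad
\rho(p,A)^2=\sum_r\|p_r-E_Ap_r\|_2^2=\frac1K\sum_m\|a^m-E_Aa^m\|_2^2 .
\]
Averaging over the powers of $a$ in the same way gives $\rho(zpz^*,p)\leq2\|z-1\|_2$ for every unitary $z$.

\begin{lem}\label{lem:perturb}
Let $p,q,p',q'$ denote $K$-partitions in a II$_1$ factor.
\begin{enumerate}
\item Given $q$ and a diffuse abelian subalgebra $A$, there is $p\subset A$ with $\rho(p,q)\leq3\rho(q,A)$.
\item There is a unitary $z$ with $zpz^*=q$ and $\|z-1\|_2\leq2\rho(p,q)$.
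\item Suppose that $p,p'$ commute and are orthogonal, and likewise $q,q'$. Then there is a unitary $z$ with $zpz^*=q$, $zp'z^*=q'$ and $\|z-1\|_2\leq2\rho(p,q)+2\rho(p',q')$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $\delta=\rho(q,A)$ and $f_r=E_A(q_r)$. Choose projections $e_r\in A$ with sum $1$ such that $f_r=\max_{r'}f_{r'}$ on $e_r$. Then $\sum\tau(e_rq_r)=\tau(\max f_r)\geq\sum\tau(f_r^2)=1-\delta^2$. Hence
\[
\sum_r|\tau(e_r)-1/K|\leq\sum_r\|e_r-q_r\|_2^2\leq2\delta^2 .
\]
Moving the excess mass inside $A$ gives a $K$-partition $p$ with $\sum\|e_r-p_r\|_2^2\leq2\delta^2$.

(2) Let $y=\sum q_rp_r$, and write $y=z|y|$ with $z$ a unitary such that $zp_rz^*=q_r$. We have $\tau(y)=\|y\|_2^2=1-\rho(p,q)^2/2$. So $\|1-y\|_2^2$ and $\|z-y\|_2^2=\tau((1-|y|)^2)$ are both at most $\rho(p,q)^2/2$.

(3) Apply (2) to the $K^2$-partitions $(p_rp'_{r'})$ and $(q_rq'_{r'})$. Their distance is at most $\rho(p,q)+\rho(p',q')$.
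\end{proof}

In an amalgamated free product $N_1*_DN_2$, let $Q_i$ be the closed span of the reduced words whose first letter lies in $N_i\ominus D$. We use the same symbol for the projection onto it, so that $1=E_D+Q_1+Q_2$. The space $Q_2$ is invariant under right multiplication by $N_1$, and $(N_1\ominus D)Q_2\subset Q_1$. The same holds with the indices exchanged.

\begin{lem}\label{lem:pingpong}
\begin{enumerate}
\item If $p\subset N_1$ is a $K$-partition with $p\perp D$, then $\|\E_pQ_2\|\leq K^{-1/2}$.
\item If $M\subset N$ is weakly coarse and $p,q\subset M$ are free $K$-partitions, then $\|\E_p\E_q\|\leq2K^{-1/2}$ on $L^2(N)\ominus L^2(M)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $Q_2\Ad(a^m)Q_2=0$ for $0<m<K$, so $Q_2\E_pQ_2=Q_2/K$.

(2) On the coarse bimodule, conjugation by $\mathbb Z_K*\mathbb Z_K$ is a multiple of the regular representation. There $\E_p$ and $\E_q$ are free projections of trace $1/K$, and their product has norm $2\sqrt{K-1}/K$.
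\end{proof}

\subsection{Freeness and lifting in ultraproducts}
We use the following known results.

\begin{thm}[Popa]\label{thm:popa}
Let $M$ be a II$_1$ factor.
\begin{enumerate}
\item \cite{Po95} If $M$ is separable, the diagonal embedding $M\to M^\omega$ extends to $M*L(\F_\infty)$.
\item \cite[Appendix A.1]{Po94} Let $P_0\subset M$ be a II$_1$ subfactor with $P_0'\cap M=\C$. For every finite $X\subset M$ and $\ee>0$, there is a finite-dimensional abelian $B\subset P_0$ with $\|E_{B'\cap M}(x)-\tau(x)\|_2<\ee$ for all $x\in X$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 5.1]{HI}}]\label{thm:lift}
Let $A,B\subset\prod M_\iota$ be free separable abelian subalgebras. Then there are orthogonal abelian subalgebras $C_\iota,D_\iota\subset M_\iota$ with $A\subset\prod C_\iota$ and $B\subset\prod D_\iota$.
\end{thm}

The next lemma says that a spectral gap onto an abelian algebra survives weakly coarse extensions.

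\begin{lem}\label{lem:transfer}
Let $M_\iota\subset N_\iota$ be weakly coarse inclusions, with each $M_\iota$ a separable II$_1$ factor. Let $\cM\subset\cN$ be their ultraproducts. Let $p,q\subset\cM$ be partitions, let $A\subset\cN$ be an abelian subalgebra commuting with both, and let $\ee<1$.
\begin{enumerate}
\item If $A\subset\cM$ and $\|\E_p\E_q-E_A\|\leq\ee$ on $L^2(\cM)$, then the same holds on $L^2(\cN)$. In particular $(p\cup q)'\cap\cN=A$.
\item If $\|\E_p\E_q-E_A\|\leq\ee$ on $L^2(\cN)$, then $A\subset\cM$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $x=(x_\iota)$ with $x_\iota\in N_\iota\ominus M_\iota$ and $\|x_\iota\|\leq1$. We must show that $\|\E_p\E_qx\|_2\leq\ee\|x\|_2$. Let $D$ be the $*$-algebra generated by $p$ and $q$. We will find $y\in\cM$ such that
\begin{equation}\label{eq:circ}
\begin{aligned}
\langle ayb,y\rangle&=\langle axb,x\rangle&&(a,b\in D),\\
\|w^2\|_2^2&\leq\tfrac12\|ww^*\|_2^2&&(w\in\operatorname{span}DyD).
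\end{aligned}
\end{equation}
Given such a $y$, the element $E_A(y)$ is the $\|\cdot\|_2$-limit of the bounded sequence $(\E_p\E_q)^l(y)$. So it satisfies the inequality in \eqref{eq:circ}. It is also normal, and therefore zero. Thus $\|\E_p\E_qx\|_2=\|\E_p\E_qy\|_2\leq\ee\|y\|_2=\ee\|x\|_2$.

Fix $\iota$. The coefficient $a\otimes b^{\rm op}\mapsto\langle ax_\iota b,x_\iota\rangle$ is a pointwise limit of coefficients of vectors $\xi$ in an infinite multiple of the coarse $M_\iota$-bimodule. By convexity, we may assume that the left and right densities of $\xi$ converge in $L^1(M_\iota)$ to those of $x_\iota$, which are at most $1$. Multiply $\xi$ on each side by $\min(1,f^{-1/2})$, where $f$ is the density on that side. This changes $\xi$ by a small amount, and makes both densities at most $1$.

A free circular family that is free from $M_\iota$ generates an infinite multiple of the coarse bimodule. Under this identification, $\xi$ is an $M_\iota$-valued circular element of $M_\iota*L(\F_\infty)$ of norm at most $2$ \cite{Sh}. Every $w\in\operatorname{span}M_\iota\xi M_\iota$ is again $M_\iota$-valued circular. With $\alpha=E_{M_\iota}(ww^*)$ and $\beta=E_{M_\iota}(w^*w)$, we have
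\[
\|w^2\|_2^2=\tau(\alpha\beta)\leq\tfrac12\tau(\alpha^2+\beta^2)=\tfrac12\|ww^*\|_2^2 .
\]
By Theorem \ref{thm:popa}(1), the joint moments of $\xi$ with lifts of $p$ and $q$ can be approximated by those of an element $y_\iota\in M_\iota$ of norm at most $2$. A diagonal argument gives $y$.

(2) The map $E_A=\lim(\E_p\E_q)^l$ preserves $\cM$. So (1) applies to $A\cap\cM$, and gives $A\subset(p\cup q)'\cap\cN=A\cap\cM$.
\end{proof}

\subsection{The handle construction}\label{sec:handle}
We recall the construction from \cite[Section 2.4]{KEP}. For a separable II$_1$ factor $M$, let $\cV(M)$ be the set of pairs of Haar unitaries that generate orthogonal subalgebras. Take $(h_0,h_{n+1})\in\cV(M)$ and new Haar unitaries $h_1,\dots,h_n$. Put $H_i=W^*(h_i)$ and $L_l=H_{l-1}\vee H_{l+1}$. Define $\Phi^0=M$ and
\[
\Phi^l=\Phi^{l-1}*_{H_{l-1}}(H_{l-1}\otimes H_l)\quad(0<l<n),\qquad
\Phi=\Phi^{n-1}*_{L_n}(L_n\otimes H_n).
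\]
We call $M\subset\Phi$ an \emph{$n$-handle}. The factor $\cS_n(P)$ is the inductive limit of a chain of $n$-handles $P=M_1\subset M_2\subset\cdots$. The chain is arranged so that every pair in $\cV(M_j)$ is a $\|\cdot\|_2$-limit of pairs $(h_0,h_{n+1})$ used at stages $j$ or later. By \cite[Proposition 2.12]{KEP} we have $P'\cap\cS_n(P)=\C$, so every intermediate algebra is a II$_1$ factor.

We need to know that any of the unitaries $h_l$ can be added last. This reduces to the case $n=2$.

\begin{lem}\label{lem:two}
Let $A,B\subset M$ be orthogonal separable abelian subalgebras, and let $s,t$ be new Haar unitaries. Put
\[
Y=M*_A(A\otimes W^*(s)),\qquad L=B\vee W^*(s),\qquad\Phi=Y*_L(L\otimes W^*(t)).
\]
\begin{enumerate}
\item The inclusion $M\subset\Phi$ is weakly coarse.
\item Exchanging the roles of $(A,s)$ and $(B,t)$ gives the same tracial algebra generated by $M$, $s$ and $t$.
\end{enumerate}
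\end{lem}

\begin{proof}
The algebra $Y$ is spanned by the reduced words $m_0s^{e_1}m_1\cdots s^{e_k}m_k$, where $k\geq0$, $e_i\neq0$, and $E_A(m_i)=0$ for $0<i<k$. Since $A\perp B$, the algebra $L$ is spanned by the reduced words with all $m_i\in B$. Words with different exponents are orthogonal. Two words with the same exponents and letters $m_i$, $m_i'$ have inner product
\begin{equation}\label{eq:inner}
\tau\bigl(m_k'^*E_A(\cdots E_A(m_1'^*E_A(m_0'^*m_0)m_1)\cdots)m_k\bigr).
\end{equation}

(1) Let $\cY\subset L^2(Y)$ be the closed span of $M$ and of the reduced words with $k\geq1$ whose last letter is a vector in $L^2(M)\ominus\overline{AB}$. Here $AB$ is the span of the products $ab$. The space $\cY$ is an $M$-$B$-bimodule. Since $s^eab=as^eb$, induction on $k$ shows that $\cY L$ spans $L^2(Y)$.

Let $w\in L$ be a reduced word with $k\geq1$. Then $\cY w$ is spanned by reduced words ending in some $s^eb$ with $b\in B$, so it is orthogonal to $\cY$ by \eqref{eq:inner}. Hence $L^2(Y)\cong\cY\otimes_BL^2(L)$ as $M$-$L$-bimodules. It follows that
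\[
L^2(\Phi)\ominus L^2(Y)\cong L^2(Y)\otimes_L\mathcal K\cong\cY\otimes_B\mathcal K
\]
for an $L$-$M$-bimodule $\mathcal K$. This is weakly coarse, and so is $L^2(Y)\ominus L^2(M)$.

(2) First let $A$ and $B$ be finite-dimensional. Consider words $m_0x_1m_1\cdots x_km_k$ in which each $x_i$ has the form $s^et^{e'}\neq1$. Call such a word \emph{normal} if the following hold for $0<i<k$, with orthogonality taken in $L^2(M)$.
\begin{itemize}
\item If $x_{i+1}$ involves $s$, then $m_i\perp A$ when $x_i$ involves $s$, and $m_i\perp BA$ otherwise.
\item If $x_{i+1}$ involves $t$, then $m_i\perp B$ when $x_i$ involves $t$, and $m_i\perp AB$ otherwise.
\end{itemize}
If $m_i$ lies in one of the forbidden subspaces, the relations $[s,A]=[t,B]=[s,t]=0$ move a power of $s$ or $t$ from $x_{i+1}$ into $x_i$. For example, $t^{e'}bas^e=b\,s^et^{e'}a$. Each such move lowers the sum of the positions at which $s$ and $t$ occur. So these relations alone write every word as a linear combination of normal words.

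A normal word with $k\geq1$ has trace zero in $\Phi$. If it does not involve $t$, it is reduced in $Y$. Otherwise, consider the subword between two consecutive letters that involve $t$. It is either an element of $M\ominus B$, or a reduced word of $Y$ with last letter orthogonal to $AB$. In both cases it is orthogonal to $L$, so the whole word is reduced in $\Phi$. Normality is symmetric in $(A,s)$ and $(B,t)$, so the two traces agree.

In general, take finite-dimensional $A_\nu\uparrow A$ and $B_\nu\uparrow B$, with associated algebras $L_\nu\subset Y_\nu\subset\Phi_\nu$. It suffices to show that $M$, $s$, $t$ generate $\Phi$ inside $\prod_\omega\Phi_\nu$. Clearly $M$ and $s$ generate $Y$. So we only need $E_{\prod L_\nu}(x)=E_L(x)$ for reduced words $x=m_0s^{e_1}\cdots s^{e_k}m_k$.

Identify $\overline{BA}$ with $L^2(B)\otimes L^2(A)$. Let $\Gamma_m:L^2(A)\to L^2(B)\otimes L^2(A)$ send $a$ to the projection of $am$ onto $\overline{BA}$, so that $\|\Gamma_m\|\leq\|m\|$. By \eqref{eq:inner},
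\[
\|E_L(x)\|_2=\|(\id\otimes\tau)\Gamma_{m_k}\cdots\Gamma_{m_0}1\|,
\]
where each map acts on the last tensor factor. The same formula computes $\|E_{L_\nu}(x)\|_2$ with the maps $(E_{B_\nu}\otimes E_{A_\nu})\Gamma_m$, which converge strongly to $\Gamma_m$. So $\|E_{\prod L_\nu}(x)\|_2=\|E_L(x)\|_2$. Since $L\subset\prod L_\nu$, the two projections of $x$ coincide.
\end{proof}

For an $n$-handle and $1\leq l,l'\leq n$, let $\Phi_{(l)}$ be generated by $M$ and the $h_i$ with $i\neq l$. Define $\Phi_{(l,l')}$ in the same way, omitting both $h_l$ and $h_{l'}$. Let $R_l$ and $R_l'$ be the von Neumann algebras of the right-angled Artin groups on the paths $h_0,\dots,h_{l-1}$ and $h_{l+1},\dots,h_{n+1}$.

\begin{prop}\label{prop:handle}
Let $M\subset\Phi$ be an $n$-handle with $n\geq3$, and let $1\leq l\leq n$.
\begin{enumerate}
\item $\Phi_{(l)}=R_l*_{H_0}M*_{H_{n+1}}R_l'$ and $\Phi=\Phi_{(l)}*_{L_l}(L_l\otimes H_l)$.
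\item The inclusions $\Phi_{(l,l+1)}\subset\Phi$ (for $l<n$) and $M\subset\Phi$ are weakly coarse.
\item If $1<l<n$, then $H_l$ is free from $M$, and $L_l\perp M$. On $M$ we have $E_{L_1}=E_{H_0}$ and $E_{L_n}=E_{H_{n+1}}$.
\end{enumerate}
\end{prop}

\begin{proof}
For $l=n$, statement (1) is the definition. Suppose it holds for $l+1$. Then
\[
\Phi_{(l+1)}=\Phi_{(l,l+1)}*_{H_{l-1}}(H_{l-1}\otimes H_l),
\]
and $H_{l-1}\perp H_{l+2}$. So $\Phi_{(l,l+1)}\subset\Phi$ is a $2$-handle. Lemma \ref{lem:two}(2) gives (1) for $l$. Lemma \ref{lem:two}(1) gives (2), because $M\subset\Phi_{(n-1,n)}$ is an amalgam over $H_0$.

For $1<l<n$, the algebras $H_l$ and $H_0$ are free in $R_n$, so $H_l$ is free from $M$. This also gives the formulas for $E_{L_1}$ and $E_{L_n}$. Finally, alternating words in $H_{l-1}\ominus\C$ and $H_{l+1}\ominus\C$ are reduced in
\begin{equation}\label{eq:arms}
\Phi_{(l)}=(R_l*_{H_0}M)*_M(M*_{H_{n+1}}R_l'),
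\end{equation}
so $L_l\perp M$.
\end{proof}

By (1), a handle is symmetric under reversing the order of $h_0,\dots,h_{n+1}$. By (2), each inclusion $M_j\subset\cS_n(P)$ is weakly coarse.

\section{Taut chains}

\subsection{Definitions}\label{sec:defs}
Let $\cM$ be a II$_1$ factor. For a unitary $u$, write $\E_u$ for the expectation onto $\{u\}'\cap\cM$.

\begin{defn}
Haar unitaries $u,v\in\cM$ are \emph{transverse} if they are free and there are $\ee_K\to0$ such that $\|\E_p\E_q-\tau\|\leq\ee_K$ for all $K$-partitions $p\subset W^*(u)$ and $q\subset W^*(v)$.
\end{defn}

\begin{defn}
Let $k\geq4$ and let $u,v\in\cM$ be Haar unitaries. A \emph{taut chain} of length $k$ from $u$ to $v$ is a sequence of diffuse abelian subalgebras $A_0=W^*(u),A_1,\dots,A_k=W^*(v)$ with the following two properties.
\begin{enumerate}
\item Consecutive algebras commute and are orthogonal.
\item There are $\ee_K\to0$ such that for all $K$-partitions $p\subset A_i$ and $q\subset A_j$,
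\[
\|\E_p\E_q-E_{A_{i+1}}\|\leq\ee_K\ \text{ if }j=i+2,\qquad
\|\E_p\E_q-\tau\|\leq\ee_K\ \text{ if }j\geq i+3 .
\]
\end{enumerate}
The chain \emph{avoids} a finite set $X\subset\cM$ if the $\ee_K$ can be chosen so that, for all $x\in X$, $0<i<k$ and $K$-partitions $p\subset A_i$,
\[
\|\E_px-\tau(x)\|_2\leq\|\E_ux-\tau(x)\|_2+\|\E_vx-\tau(x)\|_2+\ee_K\|x\|_2 .
\]
\end{defn}

\begin{defn}
The \emph{taut diameter} $\fT(\cM)$ is the least $k\geq4$ with the following property: for every transverse pair $u,v$ and every finite $X\subset\cM$, some taut chain of length $k$ from $u$ to $v$ avoids $X$. If there is no such $k$, put $\fT(\cM)=\infty$.
\end{defn}

Choosing a Haar unitary in each $A_i$ gives a commutation path of length $k$ in the sense of \cite{KEP}. A taut chain remains taut in every subfactor containing it. It also remains taut in every extension as in Lemma \ref{lem:transfer}. The number $\fT(\cM)$ depends only on the isomorphism class of $\cM$.

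\subsection{Local rigidity}
A \emph{$K$-path} is a sequence $(q^0,\dots,q^k)$ of $K$-partitions in which consecutive terms commute and are orthogonal. Any choice of $K$-partitions $p^i\subset A_i$ in a taut chain is a $K$-path.

Elements that are small in $\|\cdot\|_2$ need not have a product of second order, since they may be concentrated on a common small projection. The next lemma shows that orthogonality prevents this.

\begin{lem}\label{lem:product}
Let $p$ be a partition, and let $y,w$ be unitaries such that $y$ commutes with $p$ and $\|y-1\|_2,\|w-1\|_2\leq\delta$. Let $\xi$ satisfy $\tau(\xi)=0$, $\|\xi\|\leq2$ and $\|\xi\|_2\leq\delta$. Suppose that $\eta\leq1$ and $\|\E_px-\tau(x)\|_2\leq\eta\delta$ for $x\in\{\xi,\xi^*\xi\}$. Then
\[
|\tau(\xi(y-1)w)|\leq(\delta+3\sqrt\eta)\,\delta^2 .
\]
\end{lem}

\begin{proof}
Put $f=y-1$. Then $|\tau(\xi f)|=|\tau(\E_p(\xi)f)|\leq\eta\delta^2$. Moreover,
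\[
\|\xi f\|_2^2=\tau(\E_p(\xi^*\xi)ff^*)\leq\delta^4+2\eta\delta^2 .
\]
So $|\tau(\xi f(w-1))|\leq(\delta+\sqrt{2\eta})\delta^2$. Add the two estimates.
\end{proof}

\begin{thm}\label{thm:rigid}
For each $k\geq4$ there are constants $0<c\leq1/2$ and $C\geq1$ with the following property. Let $(A_i)$ be a taut chain of length $k$ in a II$_1$ factor, let $\ee_K\leq c$, and let $(q^i)$ be a $K$-path with $q^0\subset A_0$. Put $d=\max_i\rho(q^i,A_i)$. If $d\leq c$, then
\[
d\leq C\rho(q^k,A_k).
\]
\end{thm}

\begin{proof}
All implied constants depend only on $k$. Put $d_i=\rho(q^i,A_i)$ and $\ee=\ee_K$. By Lemma \ref{lem:perturb}, choose $p^i\subset A_i$ with $\rho(p^i,q^i)\leq3d_i$, and write $\E_i=\E_{p^i}$. For $i<k$, choose a unitary $z_i$ that conjugates $(p^i,p^{i+1})$ to $(q^i,q^{i+1})$, with $\|z_i-1\|_2=O(d)$. Choose $z_k$ conjugating $p^k$ to $q^k$, with $\|z_k-1\|_2=O(d_k)$. Then $y_j=z_j^*z_{j-1}$ commutes with $p^j$, and $z_i=z_ky_k\cdots y_{i+1}$.

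Fix $0<i<k$ and a unitary $a$ in the span of $p^i$. Put $b=z_iaz_i^*$. This element commutes with $q^{i-1}$, and $q^{i-1}$ is conjugate to $p^{i-1}$ by a unitary within $O(d_{i-1})$ of $1$. Hence
\begin{equation}\label{eq:left}
\|b-\E_{i-1}b\|_2=O(d_{i-1}).
\end{equation}
Let $\xi=\E_{i-1}b-E_{A_i}b$, the projection of $b$ onto $(p^{i-1})'\ominus A_i$. Then $\|\xi\|\leq2$ and $\|\xi\|_2\leq\|b-a\|_2=O(d)$. Put $x_i=a$ and $x_j=y_jx_{j-1}y_j^*$ for $j>i$, so that $b=z_kx_kz_k^*$. Since $\xi\perp a$,
\[
\|\xi\|_2^2=\langle b-x_k,\xi\rangle+\langle x_{i+1}-a,\xi\rangle+\sum_{j=i+2}^k\langle x_j-x_{j-1},\xi\rangle .
\]

The first term is $O(d_k)\|\xi\|_2$. In the second term, $x_{i+1}-a$ commutes with $p^{i+1}$, while tautness gives $\|\E_{i+1}\xi\|_2\leq\ee\|\xi\|_2$. So this term is $O(\ee d^2)$.

For $j\geq i+2$, write $y=y_j$ and $x=x_{j-1}$. Since $yxy^*-x=(y-1)xy^*+x(y-1)^*$, we have
\[
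\langle x_j-x_{j-1},\xi\rangle=\tau\bigl(a\xi^*(y-1)\,xy^*a^*\bigr)+\overline{\tau\bigl(a^*\xi(y-1)\,x^*a\bigr)} .
\]
The elements $a\xi^*$ and $a^*\xi$ have trace zero and commute with $p^{i-1}$. The unitaries $xy^*a^*$ and $x^*a$ are within $O(d)$ of $1$. As $j-(i-1)\geq3$, we have $\|\E_j\E_{i-1}-\tau\|\leq\ee$. So Lemma \ref{lem:product} applies with $p=p^j$, $\delta=O(d)$ and $\eta=2\ee$. It bounds this term by $O((d+\sqrt\ee)d^2)$.

Altogether, $\|\xi\|_2=O(d_k+\lambda d)$, where $\lambda=(d+\sqrt\ee)^{1/2}$. Combine this with \eqref{eq:left}, and average over the powers of the unitary associated with $p^i$. We obtain
\[
d_i=O(d_{i-1}+d_k+\lambda d)\qquad(0<i<k).
\]
Since $d_0=0$, this gives $d=O(d_k+\lambda d)$. For small $c$, the last term can be absorbed on the left.
\end{proof}

\subsection{Deformations}
Let $\cM=\prod M_\iota$ be an ultraproduct of II$_1$ factors. A \emph{deformation} of $\cM$ is a family of pointwise continuous paths $(\theta_{\iota,t})_{0\leq t\leq T_\iota}$ in $\operatorname{Aut}(M_\iota)$ that start at the identity. Each family $\bt=(t_\iota)$ with $0\leq t_\iota\leq T_\iota$ defines an automorphism $\theta_\bt$ of $\cM$.

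\begin{cor}\label{cor:deform}
Let $(A_i)$ be a taut chain in $\cM$, let $\ee_K\leq c$, and choose $K$-partitions $p^i\subset A_i$. Suppose that every $\theta_\bt$ fixes $p^0$ and satisfies $\rho(\theta_\bt(p^k),A_k)\leq\delta$, where $\delta<c/4C$. Then $\rho(\theta_\bt(p^i),A_i)\leq C\delta$ for all $\bt$ and $i$.

In particular, if every $\theta_\bt$ fixes both endpoints of the chain, then $\theta_\bt(A_i)\subset A_i$ for all $\bt$ and $i$.
\end{cor}

\begin{proof}
For $0<i<k$ and $x\in\cM$, tautness gives
\[
\tfrac12\|x-E_{A_i}x\|_2\leq\|x-\E_{p^{i-1}}\E_{p^{i+1}}x\|_2\leq\|x-\E_{p^{i-1}}x\|_2+\|x-\E_{p^{i+1}}x\|_2 .
\]
So the quantity
\[
F(\bt)=\max_{0<i<k}\Bigl(\rho\bigl(\theta_\bt(p^i),(p^{i-1})'\bigr)+\rho\bigl(\theta_\bt(p^i),(p^{i+1})'\bigr)\Bigr)
\]
is within a factor of $2$ of $\max_{0<i<k}\rho(\theta_\bt(p^i),A_i)$. If $F(\bt)\leq c/2$, then Theorem \ref{thm:rigid} applies to the $K$-path $(\theta_\bt(p^i))$. It gives the desired bound, and also $F(\bt)<c/2$. So $F$ never takes the value $c/2$.

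Lift the partitions $p^i$. Then $F(\bt)$ is the ultralimit of $F_\iota(t_\iota)$ for continuous functions $F_\iota$, and $F(0)=0$. If $F$ ever exceeded $c/2$, the intermediate value theorem for the $F_\iota$ would give some $\bt$ with $F(\bt)=c/2$. So $F<c/2$ everywhere. For the last statement, take $\delta=0$ and note that $A_i$ is generated by its $K$-partitions with $K$ large.
\end{proof}

The following obstruction is used in the proofs of both main theorems.

\begin{prop}\label{prop:obstruct}
Suppose that a deformation of $\cM$ fixes pointwise a II$_1$ subfactor $P_0$ with $P_0'\cap\cM=\C$. Let $g$ be a unitary such that $\theta_\bt(g)\notin\T g$ for some $\bt$. Then for every $k\geq4$ there are Haar unitaries $u,v\in P_0$ and a finite set $X\subset\cM$ such that no taut chain of length $k$ from $u$ to $gvg^*$ avoids $X$.
\end{prop}

\begin{proof}
Let $d>0$ be small. Lift $g$ to unitaries $g_\iota$. Stop each path at the first time when the $\|\cdot\|_2$-distance from $\theta_{\iota,t}(g_\iota)g_\iota^*$ to $\T$ equals $d$; this happens for almost every $\iota$. Let $\theta$ be the automorphism at the final time. Let $z$ be the scalar multiple of $\theta(g)g^*$ that is closest to $1$. Then $\|z-1\|_2=d$ and $\tau(z)=1-d^2/2$. Put $\xi=z^*-\tau(z)$, so that
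\begin{equation}\label{eq:xi}
d^2/2\leq\|\xi\|_2^2=\tau(\xi(z-1))\leq d^2 .
\end{equation}
Let $X=\{\xi,\xi^*\xi\}$. By Theorem \ref{thm:popa}(2), applied to $X$ and to $g^*Xg$, there are Haar unitaries $u,v\in P_0$ with
\[
\|\E_ux-\tau(x)\|_2<d^3,\qquad\|\E_{gvg^*}x-\tau(x)\|_2<d^3\qquad(x\in X).
\]

Suppose that a taut chain $(A_i)$ of length $k$ from $u$ to $gvg^*$ avoids $X$. Let $K$ be a large power of $2$. Let $p^0$ and $p^k$ be the spectral partitions of $u$ and $gvg^*$ into $K$ equal arcs. As $K\to\infty$, the maps $\E_{p^0}$ and $\E_{p^k}$ converge strongly to $\E_u$ and $\E_{gvg^*}$. So for large $K$,
\begin{equation}\label{eq:avoid}
\|\E_px-\tau(x)\|_2\leq3d^3\qquad(x\in X)
\end{equation}
for $p=p^0$, for $p=p^k$, and for every $K$-partition $p\subset A_i$ with $0<i<k$.

Complete $p^0$ and $p^k$ to a $K$-path in the chain, and let $(q^i)$ be its image under $\theta$. Each $\theta_\bt$ fixes $p^0$ and conjugates $p^k$ by $\theta_\bt(g)g^*$, so it moves $p^k$ by at most $2d$. Corollary \ref{cor:deform} gives $\rho(q^i,A_i)=O(d)$, with constants depending only on $k$.

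For $0<i<k$, replace $p^i$ by a partition in $A_i$ within $O(d)$ of $q^i$. Choose unitaries $z_i$ within $O(d)$ of $1$ that conjugate $(p^i,p^{i+1})$ to $(q^i,q^{i+1})$. Since $q^0=p^0$ and $q^k=zp^kz^*$, we have
\[
z=z_0\,(z_0^*z_1)\cdots(z_{k-2}^*z_{k-1})\,(z_{k-1}^*z)=w_0w_1\cdots w_k,
\]
where $w_i$ commutes with $p^i$ and $\|w_i-1\|_2=O(d)$. Now $z-1=\sum_i(w_i-1)w_{i+1}\cdots w_k$. By \eqref{eq:avoid} and Lemma \ref{lem:product}, we get $\tau(\xi(z-1))=O(d^3)$. For small $d$ this contradicts \eqref{eq:xi}.
\end{proof}

\section{Taut chains in handle factors}

In this section $n\geq3$, $N=\cS_n(P)$ and $\cN=N^\cU$. By a diagonal argument, every separable subalgebra of $\cN$ lies in $\prod M_{j_\iota}$ for suitable integers $j_\iota$. We first produce transverse pairs.

\begin{prop}\label{prop:generic}
\begin{enumerate}
\item Let $g=h_2h_0h_{n+1}h_2$ in the handle $M_j\subset M_{j+1}$. Then $M_j$ and $gM_jg^*$ are free. For all $K$-partitions $p,q\subset M_j$ we have $\|\E_p\E_{gqg^*}-\tau\|\leq2K^{-1/2}$ on $L^2(N)$.
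\item For every separable $D\subset\cN$ there is a unitary $g\in\cN$ such that $u$ and $gvg^*$ are transverse for all Haar unitaries $u,v\in D$.
\end{enumerate}
\end{prop}

\begin{proof}
Statement (2) follows from (1), applied to each $M_{j_\iota}$. For (1), write $M=M_j$, $\Phi=M_{j+1}$ and $x=h_0h_{n+1}$. Let $Q_1,Q_2$ refer to the decomposition $\Phi=\Phi_{(2)}*_{L_2}(L_2\otimes H_2)$. We have $M\perp L_2$ and $\tau(x)=0$. So for $m\in M\ominus\C$, the word $gmg^*$ is reduced and begins and ends in $H_2$. This proves freeness. By Lemma \ref{lem:pingpong}(2), it remains to prove the estimate on $L^2(\Phi)$.

We have $E_{H_0}(x)=E_{H_{n+1}}(x)=0$. Hence, if $\zeta,\zeta'$ are nontrivial alternating words in $H_1\ominus\C$ and $H_3\ominus\C$, the product $\zeta x^*\zeta'$ is orthogonal to $M$ in \eqref{eq:arms}. So $x(L_2\ominus\C)x^*\subset\Phi_{(2)}\ominus L_2\subset Q_1$. Also $\Ad h_2$ fixes $L_2$ and maps $Q_1$ into $Q_2$, while $\Ad x$ maps $Q_2$ into $Q_1$. Therefore
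\[
\Ad g\bigl(Q_1\oplus(L^2(L_2)\ominus\C)\bigr)\subset Q_2 .
\]
By Lemma \ref{lem:pingpong}(1), both $\E_pQ_2$ and $Q_2\E_q$ have norm at most $K^{-1/2}$. So $\|\E_p\circ\Ad g\circ\E_q-\tau\|\leq2K^{-1/2}$. This is the claim, since $\E_{gqg^*}=\Ad g\circ\E_q\circ\Ad g^*$.
\end{proof}

A transverse pair has trivial relative commutant, so $N$ does not have property Gamma. The next lemma contains the estimates that make a handle taut.

\begin{lem}\label{lem:estimates}
Let $M\subset\Phi$ be one of the handles in $N$, and let $1\leq j\leq n$. Let $q\subset H_j$ be a $K$-partition.
\begin{enumerate}
\item Let $0\leq i\leq j-2$, and let $p\subset H_i$ be a $K$-partition. Then $\|\E_p\E_q-G\|\leq4K^{-1/2}$ on $L^2(N)$, where
\[
G=\begin{cases}
E_{H_{i+1}}&\text{if }j=i+2,\\
\E_pE_{H_{n+1}}&\text{if }(i,j)=(0,n),\\
\tau&\text{otherwise.}
\end{cases}
\]
\item $\|\E_qx-E_{L_j}x\|_2\leq K^{-1/2}\|x\|_2$ for $x\in M$.
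\end{enumerate}
\end{lem}

\begin{proof}
Let $Q_1,Q_2$ refer to $\Phi=\Phi_{(j)}*_{L_j}(L_j\otimes H_j)$. Then $\|\E_qQ_1\|\leq K^{-1/2}$ by Lemma \ref{lem:pingpong}(1). This gives (2), since $x-E_{L_j}x\in Q_1$.

For (1), define subalgebras $B_0\subset B$ and $B_1$ of $\Phi_{(j)}$ by
\[
(B,B_0,B_1)=\begin{cases}
(R_j,\ H_{j-1},\ H_{j+1})&\text{if }j<n,\\
(H_1\vee\dots\vee H_{n-1},\ H_{n-1},\ H_{n+1})&\text{if }j=n\text{ and }i\geq1,\\
(M,\ H_{n+1},\ H_{n-1})&\text{if }(i,j)=(0,n).
\end{cases}
\]
In each case $B$ and $B_1$ are free. In the first case, they lie on opposite sides of the amalgam over $H_{n+1}$ and are orthogonal to $H_{n+1}$. In the second case the same holds for $H_0$. The third case is Proposition \ref{prop:handle}(3), and it uses $n\geq3$. In each case we also have $L_j=B_0*B_1$, $H_i\subset B$ and $H_i\perp B_0$. It follows that $H_i\perp L_j$, and hence that $H_i$ and $H_j$ are free. So Lemma \ref{lem:pingpong}(2) gives the estimate on $L^2(N)\ominus L^2(\Phi)$.

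On $L^2(\Phi)$, write $\E_p\E_q=\E_p(E_{L_j}+Q_1+Q_2)\E_q$. Since $\|\E_pQ_2\|\leq K^{-1/2}$ and $E_{L_j}\E_q=E_{L_j}$, we get
\[
\|\E_p\E_q-\E_pE_{L_j}\|\leq2K^{-1/2}.
\]
Lemma \ref{lem:pingpong}(1), applied in $B*B_1=B*_{B_0}L_j$, gives $\|\E_p(E_{L_j}-E_{B_0})\|\leq K^{-1/2}$. If $j=i+2$ or $(i,j)=(0,n)$, then $\E_pE_{B_0}=G$. Otherwise $H_i$ and $B_0=H_{j-1}$ are free, and the same lemma gives $\|\E_pE_{B_0}-\tau\|\leq K^{-1/2}$.
\end{proof}

\begin{prop}\label{prop:exist}
$\fT(\cN)\leq n+1$. More precisely, for every transverse pair $u,v\in\cN$ and every finite $X\subset\cN$, some taut chain of length $n+1$ from $u$ to $v$ avoids $X$.
\end{prop}

\begin{proof}
Choose $j_\iota$ with $W^*(u,v,X)\subset\prod M_{j_\iota}$. By Theorem \ref{thm:lift}, there are orthogonal abelian $C_\iota,D_\iota\subset M_{j_\iota}$ with $u\in\prod C_\iota$ and $v\in\prod D_\iota$. After shrinking them, we may assume that they are finite-dimensional.

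We enlarge them to diffuse algebras. By Proposition \ref{prop:handle}(3), there is a semicircular element $y\in M_{j_\iota+1}$ that is free from $M_{j_\iota}$. Let $\tilde C_\iota$ be generated by $C_\iota$ and $\sum eye$, where the sum runs over the minimal projections $e\in C_\iota$. This algebra is diffuse and abelian, and $E_{M_{j_\iota}}(\tilde C_\iota)=C_\iota$. In the same way we get $\tilde D_\iota\subset M_{j_\iota+2}$ with $E_{M_{j_\iota+1}}(\tilde D_\iota)=D_\iota$. Then $\tilde C_\iota\perp\tilde D_\iota$.

Lift $u$ and $v$ to Haar unitaries in $\tilde C_\iota$ and $\tilde D_\iota$ (see \cite[Lemma 2.3]{KEP}). This gives pairs in $\cV(M_{j_\iota+2})$. By the construction of $N$, there are handles attached at stages at least $j_\iota+2$ such that $u=(h_{0,\iota})$ and $v=(h_{n+1,\iota})$. Put $\mathbf H_i=\prod H_{i,\iota}$. Let $A_0=W^*(u)$, $A_{n+1}=W^*(v)$, and $A_i=\mathbf H_i$ for $1\leq i\leq n$.

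Consecutive algebras commute and are orthogonal. Partitions in $A_i$ lift to partitions in $H_{i,\iota}$. So Lemma \ref{lem:estimates}(1) and its mirror image give the estimates for tautness, except for the pairs $(0,n+1)$, $(0,n)$ and $(1,n+1)$. The first of these is transversality. For the second, take a $K$-partition $q'\subset W^*(v)$. It commutes with $\mathbf H_{n+1}$, so
\[
\|\E_pE_{\mathbf H_{n+1}}-\tau\|\leq\|\E_p\E_{q'}-\tau\|
\]
for $p\subset A_0$, and the right side tends to $0$ uniformly. The third pair is symmetric.

Finally, let $x\in X$ and let $q\subset A_j$ be a $K$-partition, with $1\leq j\leq n$. By Lemma \ref{lem:estimates}(2) and Proposition \ref{prop:handle}(3), $\E_qx$ is within $K^{-1/2}\|x\|_2$ of one of $E_{\mathbf H_0}x$, $\tau(x)$ and $E_{\mathbf H_{n+1}}x$. Since $\mathbf H_0$ commutes with $u$ and $\mathbf H_{n+1}$ commutes with $v$, the chain avoids $X$.
\end{proof}

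\section{Automorphisms and graph products}

\begin{proof}[Proof of Theorem \ref{thmB}]
Identify $\cM=M^\cV$ with $\cS_n(P)^\cU$. By Proposition \ref{prop:generic}, $\cM$ contains a transverse pair. Lifting its partitions, we find for each $l\geq1$ partitions $p,q\subset M$ with $\|\E_p\E_qx-\tau(x)\|_2\leq1/l$ on the unit ball of $M$. Together these partitions generate a separable algebra $P_0\subset M$ with $P_0'\cap\cM=\C$. In particular $P_0$ is a II$_1$ factor.

Suppose that $\theta_t$ does not converge to the identity uniformly on the unit ball. Then there are $T_\iota\to0$ along $\cV$ such that $\theta=(\theta_{T_\iota})$ is a nontrivial automorphism of $\cM$. The deformation $(\theta_t)_{0\leq t\leq T_\iota}$ fixes $M$ pointwise. There is a unitary $w\in\cM$ with $\theta(w)\notin\T w$. Otherwise, taking $w=1-2e$ would show that $\theta$ fixes every projection $e$ with $\tau(e)\neq1/2$.

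Let $g$ be given by Proposition \ref{prop:generic}(2) for $D=W^*(P_0,w)$. One of $g$ and $gw$ is not sent to a scalar multiple of itself by $\theta$; call it $g'$. For all Haar unitaries $u,v\in P_0$, the pair $u,g'vg'^*$ is transverse. Now Propositions \ref{prop:obstruct} and \ref{prop:exist} contradict each other for $k=n+1$. This proves the uniform convergence.

An automorphism $\alpha$ with $\|\alpha(w)-w\|_2\leq1/2$ for all unitaries $w$ is inner. Indeed, the element of least norm in the closed convex hull of $\{\alpha(w)w^*\}$ is a nonzero intertwiner. Apply the first part to the paths $\theta_{t_0}^{-1}\theta_{t_0\pm t}$. It follows that the class of $\theta_t$ modulo inner automorphisms is locally constant, and hence trivial.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
We may assume that $M$ is a factor. Let $M_a$ and $M_b$ be the algebras at two distinct non-adjacent vertices; they are free in $M$. The algebra $M_a$ has a nontrivial continuous one-parameter automorphism group $(\sigma_t)$. If $M_a$ is not abelian, use inner automorphisms. If it is abelian, use rotations, since $M_a\cong L^\infty(\T)\otimes M_a$ by Maharam's theorem. Extend $\sigma_t$ to an automorphism $\theta_t$ of $M$ that fixes the other vertex algebras.

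There are arbitrarily small $t$ with $\sigma_t\neq\id$. For such a $t$, choose Haar unitaries $x\in M_a$ and $y\in M_b$ with $\sigma_t(x)\neq x$. By freeness,
\[
\langle\theta_t((xy)^\nu),(xy)^\nu\rangle=\langle\sigma_t(x),x\rangle^\nu .
\]
For some $\nu$ this number has real part at most $1/2$. Then $\theta_t$ moves the unitary $(xy)^\nu$ by at least $1$ in $\|\cdot\|_2$. So the conclusion of Theorem \ref{thmB} fails for $M$.
\end{proof}

\section{Computing the taut diameter}

Throughout this section $n\geq4$, $N=\cS_n(P)$ and $\cN=N^\cU$. We first show that a short taut chain cannot enter a handle.

\subsection{Taut chains in a single handle}
Let $M\subset\Phi$ be one of the handles in $N$, and let $1\leq l\leq n$. Choose a continuous mixing flow on $H_l$. By Proposition \ref{prop:handle}(1), it extends to a flow $(\sigma^l_t)$ on $\Phi$ that fixes $\Phi_{(l)}$. For $x\in\Phi$, put $\tilde x=(\sigma^l_\nu(x))_\nu\in\Phi^\omega$. By mixing, $\tilde H_l$ is orthogonal to $H_l$. Moreover $\Phi_{(l)}^\omega$ and $(L_l\otimes H_l)^\omega$ are free over $L_l^\omega$. With $Z_l=L_l\otimes H_l$, we get
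\begin{equation}\label{eq:tilde}
\Phi\vee\tilde H_l=\Phi_{(l)}*_{L_l}(Z_l\otimes\tilde H_l)=\Phi*_{Z_l}(Z_l\otimes\tilde H_l).
\end{equation}
Write $E_{(l)}$ for $E_{\Phi_{(l)}}$. Considering reduced words shows that $E_\Phi(\tilde x)=E_{(l)}(x)$. Thus $E_{(l)}$ is the weak limit of $\sigma^l_\nu$ along $\omega$. It also shows that every element of \eqref{eq:tilde} orthogonal to $\Phi$ is orthogonal to $\Phi_{(l)}^\omega$.

The same description holds inside any subalgebra of the form $\Psi_0*_H(H\otimes H_l)$ with $\Psi_0\subset\Phi_{(l)}$. In particular $E_{(l)}$ restricts to $E_{\Psi_0}$ there. Consequently
\begin{equation}\label{eq:expect}
E_{(1)}E_{(2)}\cdots E_{(n)}=E_M,\qquad E_{(l)}E_{(l')}=E_{\Phi_{(l,l')}}\quad\text{for }|l-l'|=1 .
\end{equation}

\begin{lem}\label{lem:onehandle}
Let $M_\iota\subset\Phi_\iota$ be handles in $N$. A taut chain of length $k\leq n$ in $\prod\Phi_\iota$ whose endpoints lie in $\prod M_\iota$ is contained in $\prod M_\iota$.
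\end{lem}

\begin{proof}
We omit the index $\iota$ where possible. Choose $K$ with $\ee_K<1$, and $K$-partitions $p^i\subset A_i$. The flows $\sigma^l$, run for arbitrary times depending on $\iota$, fix the endpoints. So they preserve each $A_i$, by Corollary \ref{cor:deform}. Taking these times large, and testing against elements orthogonal to $A_i$, we get $E_{(l)}(A_i)\subset A_i$. Define the set of \emph{labels} of $A_i$ by
\[
S_i=\{l\in\{1,\dots,n\}:A_i\not\subset\textstyle\prod\Phi_{(l)}\}.
\]
Then $S_0=S_k=\emptyset$. If $l\in S_i$, there is a nonzero self-adjoint $x\in A_i$ with $E_{(l)}(x)=0$. By \eqref{eq:expect}, it suffices to show that all the $S_i$ are empty. We prove three facts about labels $l,l'\in\{1,\dots,n\}$.

\emph{(a) If $l\in S_i$ and $l'\in S_{i+1}$, then $|l-l'|\leq1$.}

Suppose that $|l-l'|\geq2$, so that $Z_l\subset\Phi_{(l')}$. Take nonzero self-adjoint $x\in A_i$ and $y\in A_{i+1}$, with lifts satisfying $E_{(l)}(x_\iota)=0$ and $E_{(l')}(y_\iota)=0$. Fix $\iota$ and put $y_\nu=\sigma^{l'}_\nu(y_\iota)$. For $b,b'\in\Phi$, the sequence $(by_\nu b')_\nu$ lies in $\Phi\vee\tilde H_{l'}$ and is orthogonal to $\Phi$. Hence it is orthogonal to $\Phi_{(l')}^\omega$, and so $\lim_{\nu\to\omega}\|E_{Z_l}(by_\nu b')\|_2=0$.

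Let $\zeta,\zeta'$ be reduced words in $\Phi*_{Z_l}(Z_l\otimes\tilde H_l)$ that are orthogonal to $\Phi$. Let $b\in\Phi$ be the last letter of $\zeta$ and $b'\in\Phi$ the first letter of $\zeta'$, allowing $1$. The trace $\tau(\zeta y_\nu\zeta'y_\nu)$ is bounded by a constant times $\|E_{Z_l}(by_\nu b')\|_2$, so it tends to $0$. Since $\tilde x_\iota\perp\Phi$, it follows that $\tau(\tilde x_\iota y_\nu\tilde x_\iota y_\nu)\to0$.

We can therefore choose times, depending on $\iota$, so that the images $x'$ of $x$ under $\sigma^l$ and $y'$ of $y$ under $\sigma^{l'}$ satisfy $\tau(x'y'x'y')=0$. But $x'\in A_i$ and $y'\in A_{i+1}$, so this trace equals $\|x\|_2^2\|y\|_2^2$. This is a contradiction.

\emph{(b) If $l\in S_i$ and $|l-l'|=1$, then $l$ or $l'$ lies in $S_{i-1}\cup S_{i+1}$.}

Otherwise $p^{i-1},p^{i+1}\subset\prod\Phi_{(l,l')}$, by \eqref{eq:expect}. Proposition \ref{prop:handle}(2) and Lemma \ref{lem:transfer}(2) then give $A_i\subset\prod\Phi_{(l,l')}$. This contradicts $l\in S_i$.

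\emph{(c) If $l\in S_i$ and $|l-l'|=1$, then $l'$ lies in some $S_j$.}

Otherwise the whole chain lies in $\prod\Psi$, where
\[
\Psi=\Phi_{(l')}=\Phi_{(l,l')}*_H(H\otimes H_l)\qquad\text{and}\qquad H=H_{2l-l'} .
\]
The inclusion of $\Psi$ in $\Psi\vee\tilde H_l=\Psi*_{H\otimes H_l}(H\otimes H_l\otimes\tilde H_l)$ is weakly coarse. Take $0\neq x\in A_i$ with lifts $x_\iota\in\Psi$ such that $E_{(l)}(x_\iota)=0$. Then $(\tilde x_\iota)$ is a nonzero element of $\prod(\Psi\vee\tilde H_l)$ that is orthogonal to $\prod\Psi$. It commutes with $p^{i-1}$ and $p^{i+1}$, because every image of $x$ under the flows does. This contradicts Lemma \ref{lem:transfer}(1).

Now suppose that some $S_i$ is nonempty. By (c), all $n$ labels occur. Call a maximal interval of indices $i$ with $S_i\neq\emptyset$ a \emph{run}. By (b), every run has size $r\geq2$. By (a), two labels at different positions of a run differ by at most $r-1$, and two labels at the same position differ by at most $2$. So the run carries at most $\max(r,3)$ labels.

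Suppose that a run of size $2$ carries three labels $l-1,l,l+1$. By (a), the labels $l-1$ and $l+1$ occur at the same position, and the other position carries only $l$. Since $n\geq4$, we may assume by symmetry that $l+2\leq n$. Then (b) fails for the labels $l+1$ and $l+2$.

So every run of size $r$ carries at most $r$ labels. The runs are disjoint subsets of $\{1,\dots,k-1\}$. Hence $n\leq k-1$, contrary to our assumption.
\end{proof}

\subsection{Passing through infinitely many handles}
A chain could depend slightly on each of a large number of handles, so the handles cannot simply be removed one at a time. Local rigidity shows that this does not happen.

\begin{prop}\label{prop:descent}
Let $u,v\in M_J$ be Haar unitaries. Every taut chain of length $k\leq n$ from $u$ to $v$ in $\cN$ is contained in $M_J^\cU$.
\end{prop}

\begin{proof}
Let $c$ be the constant of Theorem \ref{thm:rigid}. Choose $K$ with $\ee_K\leq c$, and $K$-partitions $p^i\subset A_i$. Lift them to partitions $p^i_\iota\subset N$, using constant lifts for $i=0$ and $i=k$. Let $j_\iota\geq J$ be the least integer with
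\[
\max_i\rho(p^i_\iota,M_{j_\iota})\leq c/2 .
\]
Put $\tilde\cN=\prod(N*_{M_{j_\iota}}N)$, and identify $\cN$ with the ultraproduct of the first copies of $N$. The inclusions $N\subset N*_{M_{j_\iota}}N$ are weakly coarse. By Lemma \ref{lem:transfer}(1), the chain is taut in $\tilde\cN$. In particular $(p^0\cup p^k)'\cap\tilde\cN=\C$, so $\tilde\cN$ is a factor.

Let $\beta$ be the automorphism of $\tilde\cN$ that exchanges the two copies of $N$. The $K$-path $q^i=\beta(p^i)$ has $q^0=p^0$ and $q^k=p^k$, and $\rho(q^i,p^i)\leq c$. Theorem \ref{thm:rigid} gives $q^i\subset A_i$. Hence
\[
q^i\subset\cN\cap\beta(\cN)=\textstyle\prod M_{j_\iota},
\]
and so $p^i=q^i$ lies in $\prod M_{j_\iota}$. By Lemma \ref{lem:transfer}(2), the whole chain lies in $\prod M_{j_\iota}$.

If $j_\iota>J$ for almost every $\iota$, then Lemma \ref{lem:onehandle} places the chain in $\prod M_{j_\iota-1}$. This contradicts the minimality of $j_\iota$. So $j_\iota=J$ for almost every $\iota$.
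\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Proposition \ref{prop:exist} gives the upper bound. For $n=3$ there is nothing more to prove, since $\fT\geq4$ by definition. So let $4\leq k\leq n$.

By Proposition \ref{prop:generic}(1) with $j=1$, the factor $M_2$ contains a pair that is transverse in $\cN$. Hence $M_2'\cap M_3^\cU=\C$. Let $g\in M_3$ be the unitary of Proposition \ref{prop:generic}(1) for $j=2$. The flow $\sigma^2$ of the handle $M_2\subset M_3$ defines a deformation of $M_3^\cU$ that fixes $M_2$. Since $E_{(2)}(g)=0$, we have $\sigma^2_t(g)\notin\T g$ for some $t$.

By Proposition \ref{prop:obstruct}, there are Haar unitaries $u,v\in M_2$ and a finite set $X\subset M_3^\cU$ such that no taut chain of length $k$ from $u$ to $gvg^*$ in $M_3^\cU$ avoids $X$. By Proposition \ref{prop:descent} with $J=3$, there is no such chain in $\cN$ either. The pair $u,gvg^*$ is transverse in $\cN$, so $\fT(\cN)\neq k$. Therefore $\fT(\cN)=n+1$.

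Finally, if $\cS_n(P)\equiv\cS_m(Q)$ with $n,m\geq3$, then these factors have isomorphic ultrapowers along countably cofinal ultrafilters. Comparing taut diameters gives $n=m$.
\end{proof}

\end{document}
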